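\documentclass[fleqn,a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\W{\mathbb W}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title{Failure of the integration by parts formula for the invariant measure of hypoelliptic stochastic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study reaction--diffusion equations, in any dimension, whose noise is real analytic in space; it may act on finitely many Fourier modes or on all of them. We prove that an invariant measure with full support has no nonzero direction of differentiability, continuity or quasi-invariance, and is not absolutely continuous with respect to any Gaussian measure. In particular, H\"ormander's theorem does not pass from the finite dimensional projections to the measure itself. On the circle, analyticity of the noise is the exact threshold in the Gevrey scale. By a different method we show that the integral inequality of Da Prato and Debussche also fails for the two dimensional Navier--Stokes equations with finitely many forced modes.
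\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}: 60H15, 60H07, 35K57, 28C20, 35A21

\section{Introduction and preliminaries}

Let $\nu$ be an invariant measure of a stochastic PDE in a Hilbert space $H$, and let $h\in H$, $1<q<\infty$. The inequality
\begin{equation}\label{ineq}
\left|\int_H\langle D\varphi,h\rangle\,d\nu\right|\le C\|\varphi\|_{L^q(H,\nu)},\quad\forall\;\varphi\in C^1_b(H),
\end{equation}
is equivalent to the existence of $v_h\in L^{q/(q-1)}(H,\nu)$ such that
\begin{equation}\label{ibp}
\int_H\langle D\varphi,h\rangle\,d\nu=\int_H\varphi\,v_h\,d\nu,\quad\forall\;\varphi\in C^1_b(H).
\end{equation}
It implies that $\nu$ is Fomin differentiable along $h$, see \cite{Bo10}. Da Prato and Debussche proved \eqref{ineq}, for all $q$ and all $h$ in a Sobolev space, for the Burgers equation with white noise \cite{DaDe16} and for reaction--diffusion equations whose noise is coloured by a power of the Laplacian \cite{DaDe17}. In \cite{DaDe16} they also proposed the case of the two dimensional Navier--Stokes equations.

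Since $H$ carries no Lebesgue measure, the validity of \eqref{ineq} for a dense set of directions is a natural substitute for the existence of a smooth density. It is the standing assumption of the theory of Sobolev spaces and surface measures in \cite{DaLuTu18}; see \cite{MiPrMa26} for recent formulae for logarithmic derivatives. Another substitute is equivalence to a Gaussian measure, established in \cite{MaSu05,CoHaTo25} for equations of fluid mechanics. The noise in \cite{DaDe16,DaDe17,MaSu05,CoHaTo25} acts on every mode, with amplitudes that decay at most polynomially.

In finite dimensions, H\"ormander's theorem replaces ellipticity by a condition on Lie brackets. For stochastic PDEs driven by finitely many Brownian motions, the bracket condition yields smooth densities for the finite dimensional projections \cite{MaPa06,HaMa11}, and it is the key to unique ergodicity \cite{HaMa06}. To our knowledge, it has remained open whether $\nu$ itself is then regular in one of the two senses above. We answer this question in the negative.

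Let $\mathcal O$ be a smooth bounded domain of $\R^n$ or the torus $\T^n$, $n\ge1$. In $H=L^2(\mathcal O)$ we consider
\begin{equation}\label{rd}
dX(t)=[AX(t)+p(X(t))]dt+dW(t),\qquad W(t)=\sum_j\sigma_j\beta_j(t).
\end{equation}
Here $A$ is the Laplacian with Dirichlet or periodic conditions, $p$ is a real polynomial of odd degree $N\ge3$ with negative leading coefficient, and $(\beta_j)$ is a finite or infinite family of independent Brownian motions.

\begin{Hypothesis}\label{h1}
{\rm(i)} $\sigma_j\in C(\overline{\mathcal O})$ and $\sum_j|\sigma_j|_\infty<\infty$. Each point of $\mathcal O$ has a neighbourhood $\mathcal N$ in $\C^n$ to which the $\sigma_j$ extend holomorphically, with $\sum_j\sup_{\mathcal N}|\sigma_j|<\infty$.

{\rm(ii)} $\nu$ is an invariant probability measure of \eqref{rd} whose support is $H$.
\end{Hypothesis}

\begin{Remark}\em
Condition (ii) holds for every invariant measure when the equation is approximately controllable. For smooth $\sigma_j$ this follows from the bracket condition, by the saturation method of \cite{GlHeMa18}. The standard example is the Allen--Cahn equation on $(0,\pi)$ forced on the two modes $\sin\xi$ and $\sin2\xi$. Hypothesis \ref{h1} also covers nondegenerate noise. For instance, one may replace the operator $(-A)^{-\gamma/2}$ of \cite{DaDe17} by $\exp(-(-A)^{1/2})$.
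\end{Remark}

Our main result is the following.

\begin{Theorem}\label{t1}
Assume Hypothesis \ref{h1}. For every $h\in H\setminus\{0\}$ and every nonempty open set $\mathcal U\subset H$, there is a compact set $S\subset\mathcal U$ with $\nu(S)>0$ which meets each line parallel to $h$ in finitely many points.
\end{Theorem}

Hence \eqref{ineq} fails for every $h\ne0$ and every $q$. It fails even with $\|\varphi\|_\infty$ on the right hand side and with $\varphi$ supported in a prescribed ball. Moreover, $\nu$ is not absolutely continuous with respect to any Gaussian measure (Corollary \ref{c1}). Proposition \ref{p-sharp} shows that the theorem is sharp in two respects: analytic noise cannot be replaced by Gevrey noise, and in general sets such as $S$ do not exhaust $\nu$.

Our second result concerns the vorticity equation on $\T^2$,
\begin{equation}\label{ns}
dX=[\varkappa\Delta X-(\nabla^\perp\Delta^{-1}X)\cdot\nabla X]dt+\sum_{k\in\mathcal Z}e_k\,d\beta_k,\qquad\varkappa>0,
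\end{equation}
in the space $H$ of mean zero functions of $L^2(\T^2)$. Here $e_k,e_{-k}$ are the sine and cosine modes of frequency $\pm k$. The set $\mathcal Z\subset\mathbb Z^2\setminus\{0\}$ is finite and symmetric, generates $\mathbb Z^2$, and contains two vectors of different lengths. The invariant measure $\nu$ is then unique \cite{HaMa06}.

\begin{Theorem}\label{t2}
There is $k\in\mathcal Z$ such that every $h$ satisfying \eqref{ineq} with $q=2$ is orthogonal to $e_k$ and $e_{-k}$. In particular these directions are not dense in $H$, and they do not include all the directions of the noise.
\end{Theorem}

For \eqref{ns} we make no claim about $q>2$ or about the remaining directions. Theorem \ref{t2} follows from a general fact on dissipative equations, Theorem \ref{t3}: finite Fisher information along the noise is incompatible with absolute continuity of all finite dimensional projections.

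\begin{Remark}\em
Irregular invariant measures were known for diffusions with specially designed coefficients \cite{To98}, and for equations so rough that they need renormalization \cite{HaKuNa24}. Here the solutions are analytic, and the obstruction lies in their complex singularities. Take $n=1$ and $p(r)=\lambda r-2r^3$. We show that, with positive probability, a sample $x$ of $\nu$ continues analytically to a point $z_*\in\C$ at which
\begin{equation}\label{idea}
x(z)=\frac1{z-z_*}+b_0+\Big(\frac\lambda6-b_0^2\Big)(z-z_*)+O(|z-z_*|^{3/2}).
\end{equation}
If $h(z_*)\ne0$, the function $x+sh$ has this form for at most two values of $s$.

As formal series, such expansions are classical \cite{WeTaCa83}. Complex singularities of a nonlinear heat equation are studied asymptotically and numerically in \cite{FaKiWe23}, and those of a particular solution of another equation rigorously in \cite{CoTa06}. What we have to prove is that \eqref{idea} survives arbitrary small perturbations of the real data and of the Brownian forcing. We do this by an improvement of flatness iteration, in the spirit of \cite{Sa07}, carried out in the complex domain.
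\end{Remark}

Section 2 contains this stability result, which is deterministic. Section 3 proves Theorem \ref{t1} and discusses its consequences and sharpness. Section 4, which is independent of Sections 2 and 3, proves Theorem \ref{t2}.

\medskip
We end this section with notation and standard facts. The norms of $H$ and $L^\infty(\mathcal O)$ are $|\cdot|$ and $|\cdot|_\infty$. Equation \eqref{rd} is solved pathwise by subtracting the stochastic convolution $W_A$, see \cite{Ce01}. Its solution $X(t,x)$ is bounded and continuous for $t>0$, and
\begin{equation}\label{std}
\begin{array}{l}
|X(t,x)-X(t,x')|_\infty\le C_T\,t^{-n/4}|x-x'|,\\[1ex]
|W_A(t)|_\infty\le C_T\sum_j|\sigma_j|_\infty\|\beta_j\|_{C^{1/3}[0,T]},\qquad 0<t\le T.
\end{array}
\end{equation}
The first bound follows from $\sup p'<\infty$ and the comparison principle, the second from $|Ae^{tA}x|_\infty\le Ct^{-1}|x|_\infty$. For bounded $x$, the solution depends continuously on $W_A$ in the uniform norm.

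We write $\xi=(\xi_1,y)\in\R\times\R^{n-1}$ and replace only $\xi_1$ by a complex variable $z$. A {\em box} is a set
$$
Q(R,T;b_0,b_1)=\{(z,y,t):\ |(\Re z,y)|\le R,\ b_0\le\Im z\le b_1,\ -T\le t\le0\},
$$
and $Q(R,T;b)=Q(R,T;b,b)$ is a {\em slice}. A function on a box is {\em holomorphic} if it is continuous, and holomorphic in $z$ in the interior. It is then determined by its values on any one slice. On a slice, $\Delta$ is the Laplacian in $(\Re z,y)$. Solutions are complex valued and continuous, and satisfy their equation on each slice in the sense of distributions. Finally,
$$
a=\frac2{N-1}\in(0,1],\qquad\Sigma=Q(8,1;-1),
$$
and powers of $z$ are principal branches. Since $aN=a+2$, the function $z^{-a}$ solves $u''=a(a+1)u^N$.

\section{Estimates in the complex domain}

We start with an extension lemma. For the linear heat equation, the deformation of contours used in its proof is known from the study of reachable states, see \cite{StWa22}.

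\begin{Lemma}\label{l-ext}
Let $b,\Lambda,R'>0$, $R>R'+2b$ and $T>T'>0$. There is $C\ge1$ with the following property. Let $\epsilon>0$, and let $G(z,y,t,v)$ be continuous on $Q(R,T;0,b)\times\{|v|\le C\epsilon\}$, holomorphic in $(z,v)$ and $\Lambda$--Lipschitz in $v$, with $|G(\cdot,0)|\le\epsilon$. Then every solution of
\begin{equation}\label{e-G}
\partial_tv=\Delta v+G(\cdot,v)
\end{equation}
on $Q(R,T;0)$ with $|v|\le\epsilon$ extends to a holomorphic solution on $Q(R',T';0,b)$, bounded by $C\epsilon$.

If $v$ vanishes at $t=-T$ and $R\ge R'+2b+2$, one may take $T'=T$ and $C=C(n,T,\Lambda)$.
\end{Lemma}

\begin{proof}
{\it Step 1. The Duhamel operator.} Choose a Lipschitz function $\psi:\R^n\times[-T,0]\to[0,b]$ which is $\frac12$--Lipschitz in $\xi$, equals $b$ on $\{|\xi|\le R',\,t\ge-T'\}$, and has compact support in $\{|\xi|<R,\,t>-T\}$. Let $\mathcal B$ be the space of bounded continuous functions on
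$$
\{(z,y,t):\ 0\le\Im z\le\psi(\Re z,y,t)\}
$$
which are holomorphic in $z$ where both inequalities are strict. With $\Gamma$ the heat kernel, set for $f\in\mathcal B$
$$
\mathcal Kf(z,y,t)=\int_{-T}^t\int_{\R^n}\Gamma(z-\xi_1',y-y',t-s)f(\xi',s)\,d\xi'\,ds.
$$
Write $\xi=(\Re z,y)$. By Cauchy's theorem we may move the integration in $\xi_1'$ to the curve $\xi_1'+i\min\{\Im z,\psi(\xi',s)\}$. On this curve the first argument of $\Gamma$ has imaginary part between $0$ and $\frac12|\xi-\xi'|+C(t-s)$. Therefore
$$
|\Gamma|\le C(t-s)^{-n/2}\exp\Big(-\frac{|\xi-\xi'|^2}{8(t-s)}\Big),
$$
which gives
\begin{equation}\label{e-K}
|\mathcal Kf(\cdot,t)|\le C\int_{-T}^t\sup|f(\cdot,s)|\,ds.
\end{equation}
The integrals restricted to $s\le t-\delta$ are continuous and entire in $z$. By the same bound they converge uniformly as $\delta\to0$, so $\mathcal Kf\in\mathcal B$.\medskip

{\it Step 2. Conclusion.} Let $\chi(\xi,t)\in[0,1]$ be smooth, compactly supported in $\{|\xi|<R,\,t>-T\}$, and equal to $1$ near the support of $\psi$. Set
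$$
f_0=(\partial_t-\Delta)(\chi v)-\chi G(\cdot,\chi v).
$$
By the interior gradient estimate for the heat equation, $f_0$ is continuous and $|f_0|\le C\epsilon$. It vanishes on the support of $\psi$, so its extension by zero to $\Im z>0$ belongs to $\mathcal B$. By \eqref{e-K}, the map
$$
f\mapsto\mathcal K\big(\chi G(\cdot,f)+f_0\big)
$$
is a contraction of a ball of radius $C\epsilon$ for the norm $\sup e^{-M(t+T)}|f|$, if $M$ is large. On $\Im z=0$ its fixed point $f$ solves the same Volterra equation as $\chi v$. Hence $f=\chi v$ there, and $f$ extends $v$.

To see that $f$ solves \eqref{e-G} on each slice, translate the equation by $z_0$ in the variable $z$ and test it against a fixed function of $(\xi,t)$. The result is holomorphic in $z_0$, and it vanishes for small real $z_0$, hence identically.

For the last assertion take $\psi=\min\{b,\frac12(R'+2b-|\xi|)_+\}$. Take also $\chi$ independent of $t$, equal to $1$ for $|\xi|\le R-\frac32$ and to $0$ for $|\xi|\ge R-1$. Since $v$ vanishes initially, the gradient estimate holds down to $t=-T$, and no constant depends on $b,R,R'$.
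\end{proof}

In the rest of this section $C$ depends only on $n$ and $N$, while $C_\theta$ may also depend on a parameter $\theta\in(0,1/100)$. Linearization at $z^{-a}$ leads to the operator
$$
L=\partial_t-\Delta+c_az^{-2},\qquad c_a=(a+1)(a+2).
$$
Set $\mathcal T=\partial_t-\Delta_y$. Let $\mathcal P$ be the space of complex polynomials in $(y,t)$ of degree at most $d_*$, where $t$ has degree $2$, and let $\|P\|$ be the sum of the moduli of the coefficients of $P$. The number $d_*$ and two exponents $\kappa<\kappa_1$ are given by
$$
(d_*,\kappa,\kappa_1)=(3,\tfrac32,2)\ \mbox{ if }N=3,\qquad(d_*,\kappa,\kappa_1)=(1,\tfrac a2,1-a)\ \mbox{ if }N\ge5.
$$
In both cases
\begin{equation}\label{e-sum}
\kappa+a+1-d_*>0.
\end{equation}
For $P\in\mathcal P$ set $\Phi_P=Pz^{-2}-\frac16\mathcal TP$ if $N=3$, and $\Phi_P=Pz^{-a-1}$ if $N\ge5$.

\begin{Lemma}\label{l-lin}
Let $Lv=0$ and $|v|\le1$ on $\Sigma$. Then $v$ extends to a holomorphic solution on $Q(5,\frac12;-1,-\frac\theta2)$, bounded by $C_\theta$. Moreover, there is $P\in\mathcal P$ with $\|P\|\le C$ such that
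\begin{equation}\label{e-lin}
|v-\Phi_P|\le C\theta^{\kappa_1}\quad\mbox{on }Q(9\theta,\theta^2;-2\theta,-\tfrac\theta2).
\end{equation}
\end{Lemma}

\begin{proof}
The first assertion follows from Lemma \ref{l-ext}. We prove \eqref{e-lin} in two steps.\medskip

{\it Step 1. A polynomial bound.} The equation $Lv=0$ is invariant under parabolic dilations. Apply Lemma \ref{l-ext} at scale $\rho$ around each point. It shows that the supremum of a solution over $Q(R-2\rho,T-\rho^2/4;-\rho,-\rho/2)$ is at most $C$ times its supremum over $Q(R,T;-\rho)$.

Let $\partial^\alpha$ be any derivative in $(y,t)$. By interior regularity, $\partial^\alpha v$ is a solution on $Q(7,\frac34;-1)$, bounded by $C_\alpha$. Its extension is the corresponding derivative of the extension of $v$, as one sees by integrating in $(y,t)$ and using uniqueness. Iterating the preceding bound with $\rho=2^{-j}$, we find $M$, independent of $\alpha$, such that
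\begin{equation}\label{e-pol}
|\partial^\alpha v|\le C_\alpha|\Im z|^{-M}
\end{equation}
for $|(\Re z,y)|\le3$, $-1\le\Im z<0$ and $-\frac14\le t\le0$. We may assume that $M-a$ is not an integer.\medskip

{\it Step 2. Conclusion.} We work in the sector $0<|z|\le\frac12$, $|\Re z|\le-20\Im z$, with $|y|\le1$ and $-\frac14\le t\le0$. The equation $f''=c_az^{-2}f$ has the solutions $z^{-a-1}$ and $z^{a+2}$. If $\mu<a+2$ and $\mu\ne-a-1$, variation of constants gives
\begin{equation}\label{e-fuchs}
f''-c_az^{-2}f=O(|z|^{\mu-2})\quad\Longrightarrow\quad f=cz^{-a-1}+O(|z|^\mu).
\end{equation}
Here $c$ and the remainder are controlled by the assumed bound and by the values of $f,f'$ at $-i/2$. We apply this to
$$
(\partial_z^2-c_az^{-2})\partial^\alpha v=\mathcal T\partial^\alpha v.
$$
Starting from \eqref{e-pol}, each application gains two powers of $z$ for all $\alpha$ at once, until we reach $\partial^\alpha v=O(|z|^{-a-1})$. One more application gives
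$$
\partial^\alpha v=v_\alpha(y,t)z^{-a-1}+O(|z|^{1-a}).
$$
Thus $z^{a+1}\partial^\alpha v\to v_\alpha$ uniformly as $z\to0$. So $v_0$ is smooth, $v_\alpha=\partial^\alpha v_0$ and $|v_\alpha|\le C_\alpha$.

If $N=3$, the function $f=v-v_0z^{-2}+\frac16\mathcal Tv_0$ is bounded and satisfies
$$
f''-6z^{-2}f=\mathcal Tv-z^{-2}\mathcal Tv_0=O(1).
$$
By \eqref{e-fuchs}, $f=O(|z|^2)$. In both cases \eqref{e-lin} holds with $P$ the Taylor polynomial of $v_0$ at the origin of degree $d_*$.
\end{proof}

We turn to the nonlinear equation, written in the form
\begin{equation}\label{e-nl}
\partial_t(u-w)=\Delta u+f(u),\qquad f(r)=-a(a+1)r^N+\sum_{j=0}^{N-2}\lambda_jr^j.
\end{equation}
The function $w$, which will be a path of the noise, is continuous on $\{(z,y)\in\C^n:|(z,y)|\le20\}\times[-1,0]$ and holomorphic in $(z,y)$. We assume that
\begin{equation}\label{e-small}
|\lambda_j|\le\eta,\qquad|w(z,y,t)|\le\eta|t|^{1/3}.
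\end{equation}
To each small $\zeta\in\mathcal P$ we attach an approximate solution which is singular on $z=\zeta(y,t)$. Write $\nabla=\nabla_y$ and
$$
z_\zeta=\zeta(0,0),\qquad Z=z-\zeta(y,t),\qquad\omega=1+\nabla\zeta\cdot\nabla\zeta,
$$
the product being bilinear. If $N\ge5$ we set
\begin{equation}\label{e-U5}
U_\zeta=\omega^{a/2}Z^{-a}+w.
\end{equation}
If $N=3$ we set
\begin{equation}\label{e-U3}
U_\zeta=\frac{B_0}Z+B_1+B_2Z+w+\frac{k(t)}{Z^2},\qquad k(t)=-6\,\omega(0,0)\int_0^tw(z_\zeta,0,s)\,ds,
\end{equation}
where the functions $B_j(y,t)$ are defined by $B_0=\omega^{1/2}$ and
\begin{equation}\label{e-B}
6B_0^2B_1=2\nabla B_0\cdot\nabla\zeta-B_0\mathcal T\zeta,\qquad6B_0^2B_2=\lambda_1B_0-6B_0B_1^2-\mathcal TB_0.
\end{equation}
The residual is $R_\zeta=\partial_t(U_\zeta-w)-\Delta U_\zeta-f(U_\zeta)$. For $0<\rho\le1$ we use the dilations
$$
\mathcal S_{\zeta,\rho}u(z,y,t)=\rho^au(z_\zeta+\rho z,\rho y,\rho^2t),\qquad P^{(\rho)}(y,t)=\rho P(y/\rho,t/\rho^2).
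$$

\begin{Lemma}\label{l-app}
Let $\zeta,P\in\mathcal P$, and let $\|\zeta\|,\|P\|,\eta$ be small in terms of $\theta$. Then for $0<\rho\le1$ we have, on $K=Q(9,1;-2,-\frac\theta4)$,
\begin{align}
&|\mathcal S_{\zeta,\rho}U_\zeta-z^{-a}|\le C_\theta(\|\zeta\|+\eta),\label{e-a}\\
&|\mathcal S_{\zeta,\rho}(U_{\zeta+P^{(\rho)}}-U_\zeta)-a\Phi_P|\le C_\theta(\|\zeta\|+\|P\|+\eta)\|P\|,\label{e-b}\\
&\rho^2|\mathcal S_{\zeta,\rho}R_\zeta|\le C_\theta(\|\zeta\|^2+\eta)\rho^{\kappa+a}.\label{e-c}
\end{align}
\end{Lemma}

\begin{proof}
The dilation transforms \eqref{e-nl} into an equation of the same form, with data $\rho^{a(N-j)}\lambda_j$ and $\mathcal S_{\zeta,\rho}w$. These satisfy \eqref{e-small} on the ball of radius $15$. It transforms $U_\zeta$ and $U_{\zeta+P^{(\rho)}}$ into the approximate solutions of the new equation attached to $\tilde\zeta$ and $\tilde\zeta+P$, where
$$
\tilde\zeta=\rho^{-1}\big(\zeta(\rho y,\rho^2t)-z_\zeta\big),\qquad\|\tilde\zeta\|\le\|\zeta\|.
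$$
On $K$, the approximate solution is a bounded holomorphic function of the small parameters $(\tilde\zeta,\lambda_1,w)$. When they vanish it equals $z^{-a}$, and its derivative in the direction $P$ is $a\Phi_P$. Cauchy's estimates give \eqref{e-a} and \eqref{e-b}.

For \eqref{e-c} we use the original variables. There $|Z|$ is comparable to $\rho$, $|y|\le9\rho$ and $|t|\le\rho^2$, and $w$ is $O(\eta\rho^{2/3})$ together with its space derivatives. We must show that $R_\zeta=O((\|\zeta\|^2+\eta)\rho^{\kappa-2})$.

If $N\ge5$, then $\zeta$ is affine in $y$ and independent of $t$. So $U^0=\omega^{a/2}Z^{-a}$ solves $\Delta U^0=a(a+1)(U^0)^N$ exactly. The terms containing $w$ are $O(\eta\rho^{2/3-2})$, and those containing the $\lambda_j$ are $O(\eta\rho^{a-2})$. This is enough.

Let $N=3$ and $U^0=B_0/Z+B_1+B_2Z$. For $B=B(y,t)$ we have
\begin{equation}\label{e-power}
(\partial_t-\Delta)(BZ^s)=-s(s-1)\omega BZ^{s-2}+s(2\nabla B\cdot\nabla\zeta-B\mathcal T\zeta)Z^{s-1}+(\mathcal TB)Z^s.
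\end{equation}
By \eqref{e-B}, all negative powers of $Z$ cancel in $R^0=(\partial_t-\Delta)U^0-f(U^0)$. Together with their derivatives,
$$
B_0=1+O(\|\zeta\|^2),\quad B_1=-\tfrac16\mathcal T\zeta+O(\|\zeta\|^2),\quad B_2=O(\|\zeta\|^2+\eta).
$$
Since $\mathcal T^2\zeta=0$, the remaining terms give $R^0=O(\|\zeta\|^2+\eta)$.

Next, $k=O(\eta\rho^{8/3})$, so $Y=w+kZ^{-2}=O(\eta\rho^{2/3})$ and
$$
f(U^0+Y)-f(U^0)=-6\omega Z^{-2}Y+O(\eta\rho^{-1/3}).
$$
By \eqref{e-power} with $s=-2$, the terms in $kZ^{-4}$ cancel, and
$$
R_\zeta-R^0=(k'+6\omega w)Z^{-2}+2k(\mathcal T\zeta)Z^{-3}+O(\eta\rho^{-1/3}).
$$
The choice of $k$ gives $k'+6\omega w=O(\eta\rho^{5/3})$. Hence $R_\zeta-R^0=O(\eta\rho^{-1/3})$, and $-\frac13>\kappa-2$.
\end{proof}

We call $u$ {\em $\epsilon$--admissible} if it solves \eqref{e-nl} on $\Sigma$, with \eqref{e-small} satisfied for $\eta=\epsilon^2$, and if $|u-z^{-a}|\le\epsilon/2$ on $\Sigma$. This condition involves $u$ on one slice only. We now show that it forces a singularity of a precise form.

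\begin{Proposition}\label{p-stab}
Let $\epsilon$ be small enough and let $u$ be $\epsilon$--admissible. Then there is $\zeta\in\mathcal P$, with $\|\zeta\|\le C\epsilon$, such that $u(\cdot,0)$ extends holomorphically to the cone
$$
\mathcal C_\zeta=\{(z,y):\ -1\le\Im z<\Im z_\zeta,\ |(\Re(z-z_\zeta),y)|\le\Im(z_\zeta-z)\}.
$$
On this cone, at $t=0$,
\begin{equation}\label{e-exp}
|u-U_\zeta|\le C\epsilon|z-z_\zeta|^\kappa,\qquad|u-(z-z_\zeta)^{-a}|\le C\epsilon|z-z_\zeta|^{-a}.
\end{equation}
\end{Proposition}

\begin{proof}
We shall choose $\theta$ first and then $\epsilon$. Set $\rho_j=\theta^j$ and $\epsilon_j=\epsilon\rho_j^{\kappa+a}$. We construct polynomials
\begin{equation}\label{e-zeta}
\zeta_0=0,\qquad\zeta_{j+1}=\zeta_j+P_j^{(\rho_j)},\qquad\|P_j\|\le C\epsilon_j,
\end{equation}
and successive extensions of $u$, such that $\mathcal S_{\zeta_j,\rho_j}u$ solves the dilated equation on $\Sigma$ and
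\begin{equation}\label{e-ind}
|\mathcal S_{\zeta_j,\rho_j}(u-U_{\zeta_j})|\le\epsilon_j\quad\mbox{on }\Sigma.
\end{equation}
For $j=0$ this follows from \eqref{e-a}. Since $\|P^{(\rho)}\|\le\rho^{1-d_*}\|P\|$, \eqref{e-sum} and \eqref{e-zeta} imply $\|\zeta_j\|\le C\epsilon$ at every stage.\medskip

{\it Step 1. Extension to the next scale.} Assume \eqref{e-ind}. Let $U=\mathcal S_{\zeta_j,\rho_j}U_{\zeta_j}$, let $\tilde f$ be the dilated polynomial, and set $v=\epsilon_j^{-1}(\mathcal S_{\zeta_j,\rho_j}u-U)$. On $\Sigma$ we have $|v|\le1$ and $Lv=F(\cdot,v)$, where
$$
F(\cdot,v)=\epsilon_j^{-1}\big[\tilde f(U+\epsilon_jv)-\tilde f(U)-\rho_j^2\mathcal S_{\zeta_j,\rho_j}R_{\zeta_j}\big]+c_az^{-2}v.
$$
Since $Na(a+1)=c_a$, estimates \eqref{e-a} and \eqref{e-c} give, for every $M$,
\begin{equation}\label{e-F}
|F|+|\partial_vF|\le C_{\theta,M}\,\epsilon\quad\mbox{on }K\times\{|v|\le M\}.
\end{equation}
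Let $v^1$ solve $Lv^1=F(\cdot,v)$ on $\Sigma$, with zero data on the parabolic boundary. Then $|v^1|\le C_\theta\epsilon$, and $v^0=v-v^1$ satisfies $Lv^0=0$, $|v^0|\le2$. Lemma \ref{l-lin} extends $v^0$ to $Q(5,\frac12;-1,-\frac\theta2)$ and provides a polynomial $P$ with $\|P\|\le C$.

Now apply Lemma \ref{l-ext} to $v^1$, with
$$
G(\cdot,v^1)=-c_az^{-2}v^1+F(\cdot,v^0+v^1).
$$
By \eqref{e-F}, $v^1$ extends to $Q_*=Q(2,\frac14;-1,-\frac\theta2)$, with $|v^1|\le C_\theta\epsilon$. Hence $v$ extends to a holomorphic solution on $Q_*$, bounded by $C_\theta$, and
$$
|v-\Phi_P|\le C\theta^{\kappa_1}+C_\theta\epsilon\quad\mbox{on }Q(9\theta,\theta^2;-2\theta,-\tfrac\theta2).
$$

{\it Step 2. Improvement.} Take $P_j=\epsilon_jP/a$. By \eqref{e-b}, on the last box,
$$
|\mathcal S_{\zeta_j,\rho_j}(u-U_{\zeta_{j+1}})|\le\epsilon_j(C\theta^{\kappa_1}+C_\theta\epsilon)\le\epsilon_j\theta^\kappa,
$$
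if $\theta$ and then $\epsilon$ are small enough. These choices do not depend on $j$. Since $|P_j(0,0)|\le C\epsilon$, that box contains the slice $Q(8\theta,\theta^2;-\theta)$ translated by $P_j(0,0)$ in $z$. A dilation by $\theta$ gives \eqref{e-ind} for $j+1$.\medskip

{\it Step 3. Conclusion.} From now on $\theta$ is fixed. Let $\zeta=\lim\zeta_j$. By \eqref{e-sum} and \eqref{e-zeta}, $\zeta-\zeta_j=\bar P_j^{(\rho_j)}$ with $\|\bar P_j\|\le C\epsilon_j$. In particular $|z_\zeta-z_{\zeta_j}|\le C\epsilon\rho_j$.

Let $Q_j$ be the box $Q_*$ of stage $j$, in the original variables. These boxes cover $\mathcal C_\zeta\times\{0\}$, and only consecutive ones meet. The extensions to $Q_j$ and $Q_{j+1}$ agree on the bottom slice of $Q_{j+1}$, hence on the whole intersection. On $Q_j$ the distance $|z-z_\zeta|$ is comparable to $\rho_j$. Step 1 and \eqref{e-b} give $|u-U_\zeta|\le C\epsilon\rho_j^\kappa$ there, which is the first estimate in \eqref{e-exp}. The second follows from it and from \eqref{e-a}.
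\end{proof}

\section{Proof of the main result}

We fix $\epsilon>0$ so small that Proposition \ref{p-stab} and the next lemma apply.

\begin{Lemma}\label{l-three}
Let $h(z,y)$ be of class $C^1$, holomorphic in $z$ and nowhere zero on $\{|(\Re z,y)|\le8,\ |\Im z|\le1\}$. Let $s_0=0,s_1,s_2$ be distinct, with $|s_ih|\le1$. Then there are no $\epsilon$--admissible functions $u_0,u_1,u_2$, with the same $f$ but possibly different $w$, such that
\begin{equation}\label{e-line}
u_i(\cdot,0)=u_0(\cdot,0)+s_ih\quad\mbox{for }\Im z=-1.
\end{equation}
\end{Lemma}

\begin{proof}
Suppose they exist. Let $\zeta_i$ be given by Proposition \ref{p-stab}, and set $z_i=z_{\zeta_i}$. The cones are convex and their bases overlap, so \eqref{e-line} extends to $\mathcal C_{\zeta_0}\cap\mathcal C_{\zeta_i}$. Below, all functions are evaluated at $t=0$, where $w$ and $k$ vanish.\medskip

{\it Step 1. The vertices coincide.} Suppose that $\rho=|z_i-z_0|>0$; note that $\rho\le C\epsilon$. Let $z$ be the point at distance $\rho$ directly below the lower of $z_0,z_i$. Then $(z,0)$ lies in both cones, and its distance from the other vertex is at least $\sqrt2\rho$. By \eqref{e-exp}, for small $\epsilon$,
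$$
|u_i-u_0|(z,0)\ge(1-2^{-a/2}-C\epsilon)\rho^{-a}>1.
$$
This contradicts $|s_ih|\le1$. So the three vertices equal some $z_*$. Writing now $\rho=|z-z_*|$, we have on the common cone
\begin{equation}\label{e-diff}
U_{\zeta_i}-U_{\zeta_0}=s_ih+O(\rho^\kappa).
\end{equation}

{\it Step 2. The case $N\ge5$.} For $y=0$, the left hand side of \eqref{e-diff} is a constant multiple of $(z-z_*)^{-a}$. It cannot converge to $s_1h(z_*,0)\ne0$.\medskip

{\it Step 3. The case $N=3$.} Let $h_1$ be the affine Taylor polynomial of $h$ at $(z_*,0)$. Denote by $Z_i$, $B_j^i$ the functions attached to $\zeta_i$. The function
$$
Z_0Z_i\,(U_{\zeta_i}-U_{\zeta_0}-s_ih_1)
$$
is holomorphic near $(z_*,0)$ in $\C^n$, and it is $o(\rho^3)$ on the cone. Hence it vanishes at that point to order at least four. On $z=\zeta_0(y,0)$ it equals $B^0_0(\zeta_i-\zeta_0)$. Since the degrees are at most three, we obtain $\zeta_i(y,0)=\zeta_0(y,0)$.

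Thus, at $t=0$, $Z$ and $B_0$ do not depend on $i$, and \eqref{e-diff} becomes
$$
(B^i_1-B^0_1)+(B_2^i-B_2^0)Z=s_ih_1+o(\rho).
$$
It follows that the values of $B_1^i$, $\nabla B^i_1$ and $B_2^i$ at the origin are affine functions of $s_i$. In particular,
$$
B_1^i(0,0)=B_1^0(0,0)+s_ih(z_*,0).
$$
By the first identity in \eqref{e-B}, the function $\partial_t\zeta_i+6B_0B_1^i$ of $y$ does not depend on $i$. So $\nabla\partial_t\zeta_i(0,0)$ is affine in $s_i$, and the same is true of the value at the origin of
$$
\mathcal TB_0^i=B_0^{-1}\nabla\zeta_i\cdot\nabla\partial_t\zeta_i-\Delta_yB_0.
$$
The second identity in \eqref{e-B} now shows that $(B_1^0(0,0)+sh(z_*,0))^2$ agrees with an affine function of $s$ at three points. This is impossible, since $h(z_*,0)\ne0$.
\end{proof}

Admissible solutions will be produced from the following travelling wave.

\begin{Lemma}\label{l-wave}
There are $r>0$ and a holomorphic solution $g(z,t)$ of $\partial_tg=\partial_z^2g-a(a+1)g^N$ on $\{\Im z\le-1\}\times[-3,0]$ such that $e^{-r\Im z}g$ is bounded and $|g-z^{-a}|\le\epsilon/8$ on $\Sigma$.
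\end{Lemma}

\begin{proof}
We solve $\Psi''=\Psi'+a(a+1)\Psi^N$ by a series $\Psi(s)=\sum_{k\ge1}\gamma_ke^{ks}$, with $\gamma_1=1$ and
$$
(k^2-k)\gamma_k=a(a+1)\sum_{k_1+\dots+k_N=k}\gamma_{k_1}\cdots\gamma_{k_N},\qquad k\ge2.
$$
The $\gamma_k$ are nonnegative. They are dominated by the Taylor coefficients of the solution of $F=x+a(a+1)F^N$, $F(0)=0$. So the series converges in a maximal half plane $\Re s<s_*$. We have $s_*<\infty$, because positive increasing solutions of the differential equation blow up. By Pringsheim's theorem $s_*$ is a singular point, so $\Psi(s)\to\infty$ as $s\uparrow s_*$.

Multiplying the equation by $\Psi'$ and using that $\Psi'$ is increasing, we get for real $s<s_*$
$$
0\le\Psi'^2-a^2\Psi^{N+1}=2\int_{-\infty}^s\Psi'^2\le2\Psi\Psi'.
$$
Hence $\Psi'\sim a\Psi^{1+1/a}$, and $\Psi(s)\sim(s_*-s)^{-a}$ as $s\uparrow s_*$. Since $|\Psi(s)|\le\Psi(\Re s)$, Vitali's theorem shows that $r^a\Psi(s_*+rs)\to(-s)^{-a}$ as $r\to0$, locally uniformly in $\Re s<0$. For small $r$, the function
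$$
g(z,t)=e^{i\pi a/2}r^a\,\Psi(s_*-irz-r^2t)
$$
has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $X(0)$ have law $\nu$ and be independent of the noise, and let $t_0>0$. We use the canonical Polish probability space. By Lusin's theorem, each event of positive probability contains a compact event of positive probability on which $X(t_0)$ is continuous. The image of the latter is a compact set of positive $\nu$--measure. The set $S$ will be obtained in this way.

Choose $c_0\in\R$ and $c_1>0$ so that $c_1^{-1}p(c_0+c_1r)$ has leading term $-a(a+1)r^N$ and no term of degree $N-1$. For $\xi_*\in\mathcal O$ and $\ell>0$ set
\begin{equation}\label{e-resc}
\begin{array}{l}
u(\xi,t)=c_1^{-1}\ell^a\big[X(t_0+\ell^2t)(\xi_*+\ell\xi)-c_0\big],\\[1ex]
w(\xi,t)=c_1^{-1}\ell^a\big[W(t_0+\ell^2t)-W(t_0)\big](\xi_*+\ell\xi).
\end{array}
\end{equation}
Then \eqref{e-nl} holds, with a polynomial $f=f_\ell$ whose coefficients $\lambda_j$ tend to $0$ with $\ell$.\medskip

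{\it Step 1. Reduction to analytic directions.} Let $\mathcal V(\xi_*)$ be the linear space of those $x\in H$ such that $x(\xi_*+\cdot)$ extends holomorphically to some set $\{|(\Re z,y)|\le\delta,\ 0\le\Im z\le\delta\}$, the extension being $C^1$ in the interior.

Almost surely $X(1)\in\mathcal V(\xi_*)$. Indeed, take $t_0=1$ and a small random $\ell$. Lemma \ref{l-ext} applies to $v=u-w$, with $G=f_\ell(v+w)+\Delta w$. Interior parabolic estimates bound the gradient of the extension in a H\"older norm, uniformly over the slices, and this gives the $C^1$ property.

Suppose that $h\notin\mathcal V(\xi_*)$ for some $\xi_*$. Then each line parallel to $h$ meets $\mathcal V(\xi_*)$ at most once, and the event $\{X(1)\in\mathcal U\cap\mathcal V(\xi_*)\}$ provides $S$. Otherwise $h$ is continuous in $\mathcal O$. We then fix $\xi_*$ with $h(\xi_*)\ne0$ and take it as the origin.\medskip

{\it Step 2. A solution without noise.} Continuous functions with compact support in $\mathcal O$ which equal $c_0$ near the origin are dense in $H$. Choose one, $x_0$, in $\mathcal U$. Take $\delta>0$ so small that:
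\begin{itemize}
\item $x_0=c_0$ for $|\xi|\le7\delta$;
\item the neighbourhood $\mathcal N$ of Hypothesis \ref{h1} contains the complex ball of radius $7\delta$;
\item the extension of $h$ is defined and has no zero for $|(\Re z,y)|\le2\delta$, $0\le\Im z\le2\delta$.
\end{itemize}
Set $b=\delta/\ell$ and $t_0=3\ell^2$. With $g$ as in Lemma \ref{l-wave}, define
$$
g_b(z,t)=g(z-i(b+1),t)+\overline{g(\bar z-i(b+1),t)},\qquad0\le\Im z\le b.
$$
This function is bounded uniformly in $b$, and its second term is $O(e^{-rb})$. On the real axis $g_b$ is real and $O(e^{-rb})$. Let $\chi$ be a cutoff equal to $1$ for $|\xi|\le6\delta$ and to $0$ for $|\xi|\ge7\delta$, and put
$$
x_\ell(\xi)=x_0(\xi)+c_1\ell^{-a}\chi(\xi)\,g_b(\xi_1/\ell,-3).
$$
Then $x_\ell\to x_0$ uniformly as $\ell\to0$.

Let $X^0$ solve \eqref{rd} with $W=0$ and $X^0(0)=x_\ell$, and let $u^0$ be its rescaling \eqref{e-resc}. By the maximum principle $X^0$ is bounded uniformly in $\ell$. So $v=u^0-g_b$ tends to zero uniformly on $Q(6b,3;0)$. It vanishes at $t=-3$, and it solves \eqref{e-G} with
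$$
G(\cdot,v)=f_\ell(g_b+v)-(\partial_t-\Delta)g_b.
$$
On $Q(6b,3;0,b)$ we have $G(\cdot,0)\to0$ uniformly, and the Lipschitz constant of $G$ on $|v|\le1$ stays bounded. By the last assertion of Lemma \ref{l-ext}, $u^0$ extends to $Q(3b,3;0,b)$, and $\sup|u^0-g_b|\to0$ on that box. Also $X^0(t_0)\to x_0$ in $H$.

We now fix $\ell$ so small that $b>20$, $|\lambda_j|\le\epsilon^2$, $X^0(t_0)\in\mathcal U$ and
\begin{equation}\label{e-u0}
|u^0(z+i(b+1),y,t)-z^{-a}|\le\epsilon/4\quad\mbox{on }\Sigma.
\end{equation}

{\it Step 3. Conclusion.} For $\delta'>0$ consider the event
$$
|X(0)-x_\ell|<\delta',\qquad\sum_j\big(|\sigma_j|_\infty+\sup_{\mathcal N}|\sigma_j|\big)\|\beta_j\|_{C^{1/3}[0,t_0]}<\delta'.
$$
It has positive probability. Indeed, $\nu$ has full support, the series has independent terms and finite mean, and each of its terms is arbitrarily small with positive probability.

By \eqref{std}, on this event $X-X^0$ tends to zero with $\delta'$, uniformly on $\mathcal O\times[\ell^2,t_0]$. In particular $X(t_0)\in\mathcal U$ for small $\delta'$. Apply Lemma \ref{l-ext} on $Q(3b,2;0)$ to $v=u-u^0-w$, with
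$$
G(\cdot,v)=f_\ell(u^0+w+v)-f_\ell(u^0)+\Delta w.
$$
For small $\delta'$ it shows that $u$ extends to $Q(8,1;0,b)$, with $|u-u^0|\le\epsilon/4$. Moreover $w(z+i(b+1),y,t)$ satisfies \eqref{e-small} with $\eta=\epsilon^2$. By \eqref{e-u0}, the function $u(z+i(b+1),y,t)$ is $\epsilon$--admissible.

Let $S\subset\mathcal U$ be a compact set of positive measure obtained from this event. If a line parallel to $h$ met $S$ infinitely often, $S$ would contain distinct points $x$, $x+s_1h$, $x+s_2h$ with $s_1,s_2$ arbitrarily small. By uniqueness of holomorphic extensions, the corresponding admissible functions would satisfy \eqref{e-line}, with $h$ replaced by the nowhere vanishing function $c_1^{-1}\ell^ah(\ell z+i\ell(b+1),\ell y)$. This contradicts Lemma \ref{l-three}.
\end{proof}

\subsection{Some consequences of Theorem \ref{t1}}

We write $\nu_h=\nu(\cdot-h)$.

\begin{Corollary}\label{c1}
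Assume Hypothesis \ref{h1}. Let $h\ne0$, and let $\mathcal U\subset H$ be open and nonempty.
\begin{itemize}
\item[\rm(i)] For almost every $s\in\R$, $\nu$ is not absolutely continuous with respect to $\nu_{sh}$. Moreover, $\nu_{sh}$ does not tend to $\nu$ in total variation as $s\to0$.
\item[\rm(ii)] There is no $C$ such that $|\int_H\langle D\varphi,h\rangle\,d\nu|\le C\|\varphi\|_\infty$ for all $\varphi\in C^1_b(H)$ supported in $\mathcal U$.
\item[\rm(iii)] The operator $\varphi\mapsto\langle D\varphi,h\rangle$ on $C^1_b(H)$ is not closable in $L^q(H,\nu)$, $1\le q<\infty$.
\item[\rm(iv)] The restriction of $\nu$ to $\mathcal U$ is not absolutely continuous with respect to any Gaussian measure.
\end{itemize}
\end{Corollary}

\begin{proof}
Let $\chi\in C^1_b(H)$ be nonnegative, supported in $\mathcal U$, and equal to $1$ on an open ball. Take $S$ in that ball. By Fubini's theorem, every finite measure $\mu$ satisfies
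\begin{equation}\label{e-fub}
\mu(S-sh)=0\quad\mbox{for almost every }s.
\end{equation}
This proves (i).

If the inequality in (ii) held, the measure $\chi\nu$ would satisfy a similar one for all $\varphi\in C^1_b(H)$. Its translates along $h$ would then be Lipschitz in total variation. This contradicts \eqref{e-fub} and $(\chi\nu)(S)>0$.

For (iii), take $f_k\in C^1_b(H)$ with values in $[0,1]$, equal to $1$ on $S$ and to $0$ at distance at least $1/k$ from $S$. Set $\varphi_k(x)=\int_{-\infty}^0f_k(x+sh)\,ds$. Then $\varphi_k\to0$ and $\langle D\varphi_k,h\rangle=f_k\to1_S$, pointwise and boundedly.

Finally, (iv) is clear for a Dirac mass. Any other Gaussian measure $\mu$ has a Cameron--Martin vector $h\ne0$. For the corresponding set $S$, \eqref{e-fub} gives $\mu(S)=0$.
\end{proof}

We next locate the threshold on the circle $\mathcal O=\T$. Let $(e_k)_{k\in\mathbb Z}$ be the real trigonometric basis and
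$$
\sigma_k=(1+|k|)^{-1}e^{-|k|^\alpha}e_k,\qquad\alpha>0.
$$
Let $\nu$ be an invariant measure of \eqref{rd}; it has full support, since the $\sigma_k$ span a dense subspace. Let $\mu$ be the Gaussian invariant measure of $dY=(A-1)Ydt+dW$. For $\alpha\ge1$, Theorem \ref{t1} and Corollary \ref{c1} apply.

\begin{Proposition}\label{p-sharp}
If $\alpha<1$, then $\nu$ is equivalent to $\mu$. If $\alpha=1$, then $\mu\ll\nu$, so that $\nu$ has both an absolutely continuous and a singular part with respect to $\mu$.
\end{Proposition}

\begin{proof}
Let $\alpha\le1$. For $0\le c\le1$, let $\mathcal G_c$ be the Hilbert space with norm
$$
\|x\|_c^2=\sum_k(1+|k|)^2e^{2c|k|^\alpha}|\hat x_k|^2.
$$
If $|k_1|=\max|k_i|$, concavity gives $|\sum k_i|^\alpha\le|k_1|^\alpha+\alpha\sum_{i\ge2}|k_i|^\alpha$. By Young's inequality, $\mathcal G_c$ is an algebra and
\begin{equation}\label{e-tame}
\|p(x)\|_c\le C(1+\|x\|_c)(1+\|x\|_{\alpha c})^{N-1}.
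\end{equation}
We also have $\|e^{tA}x\|_{c+Mt}\le e^{C_Mt}\|x\|_c$ for each $M>0$.

The process $W$ is cylindrical on $\mathcal G_1$, and $W_A$ is continuous in $\mathcal G_1$. Let $x\in\mathcal G_1$, and apply Girsanov's theorem up to the exit from large balls of $\mathcal G_1$. It shows that the law of $X(\cdot,x)$, restricted to paths bounded in $\mathcal G_1$ on $[0,1]$, is equivalent to the law of $Y(\cdot,x)$. By the Feldman--H\'ajek theorem, the law of $Y(1,x)$ is equivalent to $\mu$.

For $\alpha=1$ it therefore suffices to show that $\nu(\mathcal G_1)>0$. Let $r_0$ be a real zero of $p$. With positive probability, the stationary solution at time $1$ is as close as we wish to $r_0$ in $\mathcal G_0$, and $W_A$ is as small as we wish in $C([0,2];\mathcal G_1)$. Picard iteration in the norm $\sup_{1\le t\le2}\|X(t)-r_0\|_{t-1}$ then gives $X(2)\in\mathcal G_1$.

For $\alpha<1$, the equation being locally well posed in $\mathcal G_1$, it suffices to show that every solution is bounded in $\mathcal G_1$ on compact subintervals of $(0,\infty)$. It is bounded there in $\mathcal G_0=H^1$. Picard iteration in the norms $\sup_{s\le t\le s+\delta}\|X(t)\|_{t-s}$ gives boundedness in $\mathcal G_\delta$, for some random $\delta>0$. Suppose that $X$ is bounded in $\mathcal G_{\alpha c}$ on $[t_1,T]$, and let $t_2>t_1$. Let the index of the norm grow linearly from $0$ to $c$ on $[t_1,t_2]$ and then stay constant. By \eqref{e-tame} and Gronwall's lemma, $X$ is bounded in $\mathcal G_c$ on $[t_2,T]$. To make the norms finite beforehand, one replaces $|k|$ by $\min\{|k|,K\}$ in the exponential of the larger norm; this preserves \eqref{e-tame}. After finitely many steps we reach $c=1$.
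\end{proof}

\section{Dissipative equations and the Navier--Stokes system}

For a diffusion in $\R^d$ with additive noise, the Fisher information of the invariant density along the noise is $-2$ times the sum of the Lyapunov exponents; see \cite{BeBlPu22}. For a parabolic equation this sum is formally $-\infty$. This suggests the result below, whose proof uses neither densities nor exponents.

In a separable Hilbert space $H$, consider an equation
$$
dX=b(X)dt+\sum_{j=1}^m\sigma_j\,d\beta_j,\qquad m<\infty,
$$
whose solutions form an adapted Borel cocycle over the shift of the path $\beta=(\beta_1,\dots,\beta_m)$. Let $P_t$ be its transition semigroup, $\nu$ an invariant measure and $\W$ the Wiener measure. Under $\P=\nu\otimes\W$ the solution $X(t)$ is stationary.

\begin{Hypothesis}\label{h2}
{\rm(i)} $X(t,x)$ is $C^1$ in $x$ and Malliavin differentiable, with $\mathcal D^j_rX(t,x)=J_{r,t}(x)\sigma_j$. Here $J_{r,t}(x)$ is the linearized flow along $X(\cdot,x)$. Moreover,
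$$
\int_H\ \sup_{t\le1,\ |x'-x|\le1}\E\|J_{0,t}(x')\|^2\ \nu(dx)<\infty.
$$
{\rm(ii)} There are a Banach space $V$, compactly embedded in $H$, and a $\P$--integrable Borel function $\Lambda(x,\beta)\in[0,\infty]$, such that
$$
\|X(1,x)-X(1,x')\|_V\le e^{\Lambda(x,\beta)+\Lambda(x',\beta)}|x-x'|.
$$
\end{Hypothesis}

\begin{Theorem}\label{t3}
Assume Hypothesis \ref{h2}, and suppose that \eqref{ineq} holds with $q=2$ for $h=\sigma_1,\dots,\sigma_m$. Then there is $d_0$ such that, for $d>d_0$, no Lipschitz map $\pi:H\to\R^d$ sends $\nu$ to an absolutely continuous measure.
\end{Theorem}

Under these assumptions set $v=(v_{\sigma_1},\dots,v_{\sigma_m})$, and fix $I>\int_H|v|^2d\nu$. The first lemma says that the final state carries little information about the noise. Its first step is the time reversal argument of \cite{Pa86}.

\begin{Lemma}\label{l-rev}
For every $T>0$ and every universally measurable set $\Gamma\subset H\times C([0,T];\R^m)$,
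\begin{equation}\label{e-info}
\P\big((X(T),\beta)\in\Gamma\big)\le\tfrac18+e^{4IT}\big[(\nu\otimes\W)(\Gamma)\big]^{1/2}.
\end{equation}
\end{Lemma}

\begin{proof}
{\it Step 1. The reversed noise.} By \eqref{ibp},
$$
\int_H[\psi(x+\delta\sigma_j)-\psi(x)]\,\nu(dx)=\int_0^\delta\int_H\psi(x+s\sigma_j)\,v_{\sigma_j}(x)\,\nu(dx)\,ds
$$
for $\psi\in C^1_b(H)$, hence for all bounded Borel $\psi$. Take $\psi=P_t\varphi$, with $\varphi\in C^1_b(H)$ and $t\le1$. By Hypothesis \ref{h2}(i) we may divide by $\delta$ and let $\delta\to0$. So \eqref{ibp} holds for $P_t\varphi$ and $h=\sigma_j$.

Let $0\le t-s\le1$. Gaussian integration by parts, the Markov property and stationarity give
\begin{align*}
\E\big[\varphi(X(t))(\beta_j(t)-\beta_j(s))\big]&=\int_s^t\int_H\langle DP_{t-r}\varphi,\sigma_j\rangle\,d\nu\,dr\\
&=\int_s^t\E\big[\varphi(X(t))\,v_{\sigma_j}(X(r))\big]\,dr.
\end{align*}
Thus $\beta(t)-\beta(s)-\int_s^tv(X(r))dr$ has mean zero given $X(t)$. This remains true if we also condition on the increments of $\beta$ after $t$, which are independent of the past.

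Set $\hat\beta(s)=\beta(T)-\beta(T-s)$ and $\hat v(s)=v(X(T-s))$. By the cocycle property, the $\sigma$--fields $\mathcal F_s=\sigma(X(T-s),\hat\beta(r):r\le s)$ increase with $s$. We have shown that $B(s)=\hat\beta(s)-\int_0^s\hat v\,dr$ is an $(\mathcal F_s)$--martingale. By L\'evy's theorem it is a Brownian motion.\medskip

{\it Step 2. Conclusion.} Let $\tau$ be the first time at which $\int_0^s|\hat v|^2dr=8IT$, or $\tau=T$ if there is none. By Markov's inequality, $\P(\tau<T)\le\frac18$. Define $\mathbb Q$ by
$$
\frac{d\mathbb Q}{d\P}=\exp\Big(-\int_0^\tau\hat v\cdot dB-\frac12\int_0^\tau|\hat v|^2dr\Big).
$$
Under $\mathbb Q$, $X(T)$ still has law $\nu$, and $B(s)+\int_0^{s\wedge\tau}\hat v\,dr$ is a Brownian motion independent of it. This process equals $\hat\beta$ on $\{\tau=T\}$, and reversal preserves $\W$. Hence
$$
\mathbb Q\big((X(T),\beta)\in\Gamma,\ \tau=T\big)\le(\nu\otimes\W)(\Gamma).
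$$
Since $\E_{\mathbb Q}[(d\P/d\mathbb Q)^2]\le e^{8IT}$, the Cauchy--Schwarz inequality gives \eqref{e-info}.
\end{proof}

The second lemma says that, given the noise, the final state is confined to a small set. It adapts the usual covering argument for attractors, see \cite{EfMiZe00}.

\begin{Lemma}\label{l-cov}
There are $M,R>0$ with the following property. For each integer $T\ge1$ there is an event $\Omega_T$, with $\P(\Omega_T)\ge\frac34$, such that for every $\beta$ the set $\{X(T,x):(x,\beta)\in\Omega_T\}$ is covered by $e^{MT}$ sets of diameter at most $2Re^{-T}$.
\end{Lemma}

\begin{proof}
Let $l_i\ge1$ be the smallest integer exceeding $\Lambda$, evaluated at $X(i-1)$ and at the noise shifted by $i-1$. Choose an integer $\bar l\ge8\E\,l_1$, and $R$ such that $\nu(|x|>R)\le\frac18$. The event
$$
\Omega_T=\{|X(0)|\le R,\ l_1+\dots+l_T\le\bar lT\}
$$
has probability at least $\frac34$. At most $2^{\bar lT}$ sequences $(l_i)$ occur on it. Fix one of them, fix $\beta$, and consider the trajectories which produce this sequence.

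The unit ball of $V$ is covered by a finite number $n_0$ of sets of $H$--diameter at most $e^{-2\bar l-1}$. Consider a set of states at time $i-1$ of diameter at most $r$. By Hypothesis \ref{h2}(ii), its image at time $i$ is covered by $n_0$ sets of diameter at most $e^{2l_i-2\bar l-1}r$. After $T$ steps we have $n_0^T$ sets of diameter at most $2Re^{-T}$. It remains to take $M=\bar l\log2+\log n_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Suppose that the image of $\nu$ under $\pi$ has a density $\varrho$. Choose $K$ with $\nu(\varrho\circ\pi>K)\le\frac18$. The set
$$
\Gamma=\{(X(T,x),\beta):\ (x,\beta)\in\Omega_T,\ \varrho(\pi X(T,x))\le K\}
$$
is analytic, hence universally measurable, and $\P((X(T),\beta)\in\Gamma)\ge\frac58$. By Lemma \ref{l-cov}, each section of $\Gamma$ at fixed $\beta$ has $\nu$--measure at most $Ce^{(M-d)T}$, with $C$ independent of $T$. So \eqref{e-info} gives
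$$
\tfrac14\le Ce^{(8I+M-d)T}\quad\mbox{for all }T\in\mathbb N.
$$
Therefore $d\le M+8I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We use the following known facts on \eqref{ns}.
\begin{itemize}
\item[(a)] The solution is differentiable in the sense of Hypothesis \ref{h2}(i), and for every $\eta>0$ we have $\sup_{t\le1}\E\|J_{0,t}(x)\|^2\le C_\eta e^{\eta|x|^2}$; see \cite[Section 2]{MaPa06} and \cite[Section 4]{HaMa06}.
\item[(b)] The function $e^{\eta|x|^2}$ is $\nu$--integrable for small $\eta$. For the stationary solution, the supremum over $[0,1]$ of every Sobolev norm has finite moments; see \cite[Chapter 2]{KuSh12}.
\item[(c)] Every finite dimensional orthogonal projection of $X(1,x)$ has a density \cite[Section 3]{MaPa06}. By invariance, the same holds for $\nu$.
\end{itemize}
Hypothesis \ref{h2}(i) follows from (a) and (b). For (ii), let $X,X'$ be two solutions with the same noise. Set $Y=X-X'$ and $K=\sup_{[0,1]}(|X|_\infty+|X'|_\infty)$. Then $\partial_tY=\varkappa\Delta Y-\operatorname{div}F$, where
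$$
F=Y\,\nabla^\perp\Delta^{-1}X+X'\,\nabla^\perp\Delta^{-1}Y,\qquad|F|\le CK|Y|.
$$
Hence
$$
|Y(t)|\le|Y(0)|+CK\int_0^t(t-s)^{-1/2}|Y(s)|\,ds,
$$
which gives $|Y(t)|\le2e^{CK^2}|Y(0)|$ for $t\le1$. Consequently
$$
\|Y(1)\|_{H^{1/2}}\le C|Y(0)|+CK\int_0^1(1-s)^{-3/4}|Y(s)|\,ds\le Ce^{CK^2}|Y(0)|.
$$
So (ii) holds with $V=H^{1/2}\cap H$ and $\Lambda=C(1+\sup_{[0,1]}|X|^2_\infty)$, which is integrable by (b).

By (c) and Theorem \ref{t3}, \eqref{ineq} with $q=2$ fails for some $h=e_k$, $k\in\mathcal Z$. Now let $h$ be any direction for which it holds. Being unique, $\nu$ is invariant under the translations of $\T^2$. So all translates of $h$ satisfy the inequality with the same constant, and it holds for the convolution of $h$ with any trigonometric polynomial. If $h$ were not orthogonal to both $e_k$ and $e_{-k}$, one of these convolutions would equal $e_k$, a contradiction.
\end{proof}

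\begin{Remark}\em
For \eqref{ns} the full gradient is nevertheless closable in $L^2(H,\nu)$, so Sobolev spaces can still be defined. Let $\varphi_i\to0$ and $D\varphi_i\to F$ in $L^2$. Apply the Malliavin derivative to $\varphi_i(X(1))$ and test against smooth cylindrical random variables. This gives $\langle F(X(1)),J_{r,1}e_k\rangle=0$ almost surely, for all $k\in\mathcal Z$ and almost all $r$. The Malliavin matrix is almost surely injective \cite[Section 3]{MaPa06}, so $F=0$.
\end{Remark}

\end{document}
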